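\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Stable cohomology as difference cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\res}{res}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\ra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We give a short proof, without spectral sequences, of the theorem of Cha{\l}upnik and Kowalski which identifies stable cohomology with the difference cohomology of an induced module. The rational version is proved in full generality. The same argument gives the discrete version under a hypothesis implicit in the original proof, and we show that the discrete version is false if this hypothesis is omitted.
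\end{abstract}

\maketitle

\section{Introduction}
In this note, we simplify the proof of the main results of Cha{\l}upnik and Kowalski \cite{CK}. The setting is that of a group, or an affine group scheme, $G$ with an endomorphism $\sigma_G$. Twisting a $G$--module $M$ repeatedly by $\sigma_G$ gives modules $M^{(i)}$, and the direct limit of their cohomology groups is the \emph{stable cohomology} $H^*_{\mathrm{st}}(G,M)$. For a reductive group with its Frobenius endomorphism, this is the limit which Cline, Parshall, Scott and van der Kallen \cite{CPSK} compare with the cohomology of finite groups of Lie type.

Cha{\l}upnik and Kowalski introduced \emph{difference cohomology} $H^*_{\sigma}$ and used it to describe this limit as a derived functor. Their Theorems 3.8 (for discrete groups) and 4.12 (for affine group schemes) assert that
\[H^j_{\sigma}(G,M^{\infty})\simeq H^{j-1}_{\mathrm{st}}(G,M)\qquad (j>0),\]
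where $M^{\infty}$ is the difference module induced from $M$. In each case, the proof goes through a Grothendieck spectral sequence.

We derive the formula (Theorem \ref{main}) from the universal property of induction and the usual presentation of a direct limit, treating both cases at once. For affine group schemes, we obtain exactly the statement of \cite{CK}. For discrete groups, the statement needs a correction. Its proof in \cite{CK} uses that cohomology commutes with the direct sum $\bigoplus_i M^{(i)}$, which can fail, and Example \ref{counter} shows that the formula itself can then fail for every $j>0$. We prove the formula whenever this commutation holds. We also prove it for groups of $\bar{\Ff}_p$--points with the Frobenius map, which are the motivating discrete groups in \cite{CK}.

Section \ref{secmod} recalls difference modules, and Section \ref{seccoh} contains the proof. No result of \cite{CK} is assumed. Section \ref{secdisc}, which is not needed for that proof, contains the counterexample and the case of $\bar{\Ff}_p$--points. In Section \ref{seccomp}, we compare the argument with earlier ones and indicate the origin of its ingredients.

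\section{Difference modules}\label{secmod}
We work in either of the following two situations.
\begin{itemize}
\item \emph{The discrete case.} Here $G$ is a group with an endomorphism $\sigma_G$, $A$ is a commutative ring with an endomorphism $\sigma_A$, and $\Mod_G$ is the category of left $A[G]$--modules. The twist $V^{(1)}$ of a module $V$ is $V$ with $ag$ acting as $\sigma_A(a)\sigma_G(g)$.
\item \emph{The rational case.} Here $A=\ka$ is a field, $\sigma_A=\mathrm{id}$, $G$ is any affine group scheme over $\ka$ with an endomorphism $\sigma_G$, and $\Mod_G$ is the category of rational $G$--modules. The twist $V^{(1)}$ is $V$ with $G$ acting through $\sigma_G$.
\end{itemize}
We write $V^{(i)}$ for the $i$--fold twist, and we let $G$ act trivially on $A$.

\begin{definition}
A \emph{difference module} is an object $N$ of $\Mod_G$ with a morphism $\sigma_N:N^{(1)}\to N$. Difference modules, with the morphisms of $\Mod_G$ commuting with these maps, form a category $\Mod_G^{\sigma}$, whose Hom--groups are denoted by $\Hom_{\sigma}$. The difference module \emph{induced} from $V\in\Mod_G$ is
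\[V^{\infty}:=\bigoplus_{i\geqslant 0}V^{(i)},\qquad \sigma_{V^{\infty}}(t^iv):=t^{i+1}v,\]
where $t^iv$ stands for $v\in V$ placed in the $i$--th summand.
\end{definition}

\begin{lemma}\label{adj}
Restriction to the summand $V^{(0)}$ is a natural isomorphism
\[\Hom_{\sigma}(V^{\infty},N)\simeq\Hom_{\Mod_G}(V,N).\]
In particular, an injective difference module is injective in $\Mod_G$.
\end{lemma}
\begin{proof}
The only possible extension of $f:V\to N$ is $t^iv\mapsto\sigma_N^i(f(v))$. It is a morphism of difference modules, since $\sigma_N^i:N^{(i)}\to N$ is a morphism in $\Mod_G$. The last claim follows because $V\mapsto V^{\infty}$ is exact.
\end{proof}

Kernels, cokernels and direct limits in $\Mod_G^{\sigma}$ are those of the underlying modules. By Lemma \ref{adj}, inducing a generator of $\Mod_G$ (namely $A[G]$, or the sum of all finite-dimensional rational modules up to isomorphism) gives a generator of $\Mod_G^{\sigma}$. So $\Mod_G^{\sigma}$ has enough injectives, as does every Abelian category with a generator and exact direct limits \cite[Th\'eor\`eme 1.10.1]{Gr}.

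We will use the following presentation of a direct limit twice. Let $B_0\to B_1\to\cdots$ be homomorphisms of Abelian groups, and let $s$ be the endomorphism of $\bigoplus_i B_i$ which they define. Then the sequence
\begin{equation}\label{tel}
0\ra\bigoplus_i B_i\xrightarrow{\ 1-s\ }\bigoplus_i B_i\ra\colim_i B_i\ra 0
\end{equation}
is exact. Indeed, $1-s$ preserves the lowest non-zero component of an element, and its cokernel is the direct limit by definition.

For $V=A$, Lemma \ref{adj} says that evaluation at $1$ identifies $\Hom_{\sigma}(A^{\infty},N)$ with $N^G$. Let $\rho$ be the endomorphism of $A^{\infty}$ with $\rho(1)=1-\sigma_{A^{\infty}}(1)$, that is
\[\rho(t^ia)=t^ia-t^{i+1}\sigma_A(a).\]
It is injective by \eqref{tel}. Denoting its cokernel by $\widetilde{A}$, we get an exact sequence of difference modules
\begin{equation}\label{resol}
0\ra A^{\infty}\xrightarrow{\ \rho\ }A^{\infty}\ra\widetilde{A}\ra 0.
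\end{equation}
In the discrete case, this is how $\widetilde{A}$ is defined in \cite[Definition 2.3]{CK}. In the rational case, $\widetilde{A}=\ka[t]/(1-t)$ is the trivial difference module $(\ka,\mathrm{id})$.

\section{Difference cohomology and stable cohomology}\label{seccoh}
Let $H^n(G,-)$ be the ordinary (discrete or rational) cohomology, that is, the $n$--th right derived functor of $V\mapsto V^G$ on $\Mod_G$. Let
\[\res:H^n(G,V)\ra H^n(G,V^{(1)})\]
be the restriction along $\sigma_G$. We recall how it is computed. If $I$ and $J$ are injective resolutions of $V$ and $W$, then any morphism $f:V^{(1)}\to W$ lifts to a chain map $I^{(1)}\to J$, unique up to homotopy, and the composite
\begin{equation}\label{lift}
I^G\subseteq (I^{(1)})^G\ra J^G
\end{equation}
induces $f_*\circ\res$ on cohomology. (For $f=\mathrm{id}$, this is the definition of $\res$.)

\begin{definition}[\cite{CK}]
For $N\in\Mod_G^{\sigma}$ and $M\in\Mod_G$, we put
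\[H^n_{\sigma}(G,N):=\Ext^n_{\Mod_G^{\sigma}}(\widetilde{A},N),\qquad
H^n_{\mathrm{st}}(G,M):=\colim_i H^n(G,M^{(i)}),\]
where the limit is taken along $\res$. We write $\sigma$ for the endomorphism $(\sigma_N)_*\circ\res$ of $H^n(G,N)$.
\end{definition}

\begin{prop}\label{les}
For every difference module $N$ and $j>0$, there is a natural exact sequence
\[H^{j-1}(G,N)\xrightarrow{1-\sigma}H^{j-1}(G,N)\to H^j_{\sigma}(G,N)\to H^j(G,N)\xrightarrow{1-\sigma}H^j(G,N).\]
\end{prop}
\begin{proof}
Let $I$ be an injective resolution of $N$ in $\Mod_G^{\sigma}$. We apply $\Hom_{\sigma}(-,I)$ to \eqref{resol}. Since $\varphi(\rho(1))=(1-\sigma_I)(\varphi(1))$ for $\varphi:A^{\infty}\to I^n$, we get an exact sequence of complexes
\[0\ra\Hom_{\sigma}(\widetilde{A},I)\ra I^G\xrightarrow{\ 1-\sigma_I\ }I^G\ra 0.\]
The first complex computes $H^*_{\sigma}(G,N)$. By Lemma \ref{adj}, $I$ is also an injective resolution in $\Mod_G$, so $I^G$ computes $H^*(G,N)$. The chain map $\sigma_I:I^{(1)}\to I$ lifts $\sigma_N$, so it induces $\sigma$ by \eqref{lift}. It remains to take the long exact cohomology sequence.
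\end{proof}

We now take $N=M^{\infty}$. The inclusions $\iota_i:M^{(i)}\to M^{\infty}$ give maps
\[c_n:\bigoplus_{i\geqslant 0}H^n(G,M^{(i)})\ra H^n(G,M^{\infty}).\]
Recall that a group $G$ is \emph{of type $\mathrm{FP}_j$} if $\Zz$ has a projective resolution $P$ over $\Zz[G]$ with $P_0,\ldots,P_j$ finitely generated. For example, finite groups are of type $\mathrm{FP}_j$ for all $j$.

\begin{theorem}\label{main}
Let $M\in\Mod_G$ and $j>0$. There is a natural isomorphism
\[H^j_{\sigma}(G,M^{\infty})\simeq H^{j-1}_{\mathrm{st}}(G,M)\]
in each of the following situations.
\begin{enumerate}
\item[(a)] In the rational case, with no further assumption.
\item[(b)] In the discrete case, provided that $c_{j-1}$ and $c_j$ are bijective. This holds for every $M$ if $G$ is of type $\mathrm{FP}_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $c_{j-1}$ and $c_j$ are bijective. Since $\sigma_{M^{\infty}}\circ\iota_i^{(1)}=\iota_{i+1}$ and $\res$ is natural, we have
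\[\sigma\circ(\iota_i)_*=(\iota_{i+1})_*\circ\res.\]
Thus, for $n=j-1$ and $n=j$, the map $1-\sigma$ on $H^n(G,M^{\infty})$ is the map $1-s$ of \eqref{tel} for $B_i=H^n(G,M^{(i)})$. Hence it is injective with cokernel $H^n_{\mathrm{st}}(G,M)$, and Proposition \ref{les} gives the isomorphism.

In the rational case, $H^*(G,V)$ is computed by the Hochschild complex, whose terms are $V\otimes\ka[G]^{\otimes n}$ \cite[I.4.14--4.16]{Ja}. This complex commutes with direct sums in $V$, so all the maps $c_n$ are bijective. Finally, let $G$ be of type $\mathrm{FP}_j$, with $P$ as above. The chain map
\[\bigoplus_i\Hom_{\Zz[G]}(P,M^{(i)})\ra\Hom_{\Zz[G]}(P,M^{\infty})\]
is injective in all degrees and bijective in degrees at most $j$, so $c_n$ is bijective for $n\leqslant j$.
\end{proof}

\section{More on the discrete case}\label{secdisc}
Theorem 3.8 of \cite{CK} is stated for all groups and all modules. We show first that it does not hold in this generality, even as an abstract isomorphism of Abelian groups.

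\begin{example}\label{counter}
Let $A=\Zz$, and let $G$ be the free Abelian group on $e_0,e_1,\ldots$, written multiplicatively. We put
\[\sigma_G(e_0):=1,\qquad\sigma_G(e_{m+1}):=e_m,\qquad M:=\Zz\oplus\Zz[G].\]
We claim that $H^j_{\sigma}(G,M^{\infty})\not\simeq H^{j-1}_{\mathrm{st}}(G,M)$ for every $j>0$.

Let $Q:=\Zz[G]^{\infty}$. By Lemma \ref{adj}, $\Hom_{\sigma}(Q,N)=N$, so $Q$ is projective. The element $1-\sigma_Q(1)$ corresponds to the endomorphism
\[\rho'(t^ig)=t^ig-t^{i+1}\sigma_G(g)\]
of $Q$. By \eqref{tel}, $\rho'$ is injective, and its cokernel is the direct limit of copies of $\Zz[G]$ along $\sigma_G$. The augmentation $Q\to\Zz^{\infty}$ intertwines $\rho'$ with $\rho$. It induces an isomorphism of their cokernels, since each element of the augmentation ideal of $\Zz[G]$ is killed by a power of $\sigma_G$. Therefore
\[0\ra Q\xrightarrow{\ \rho'\ }Q\ra\widetilde{\Zz}\ra 0\]
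is a projective resolution, and $H^*_{\sigma}(G,N)$ is the cohomology of the two-term complex $1-\sigma_N:N\to N$. For $N=M^{\infty}$, we obtain
\[H^1_{\sigma}(G,M^{\infty})\simeq M,\qquad H^j_{\sigma}(G,M^{\infty})=0\quad\text{for }j\geqslant 2.\]

On the other hand, $\sigma_G$ is onto and $G$ is infinite, so $H^0_{\mathrm{st}}(G,M)=M^G=\Zz$. As $M$ has infinite rank, this settles the case $j=1$. Moreover, $\sigma_G$ has the section $e_m\mapsto e_{m+1}$, so all the maps $\res$ are injective. Since $\Zz$ is a summand of $M$ and $\Zz^{j-1}$ is a retract of $G$, we get embeddings
\[\Zz\simeq H^{j-1}(\Zz^{j-1},\Zz)\hookrightarrow H^{j-1}(G,M)\hookrightarrow H^{j-1}_{\mathrm{st}}(G,M),\]
which settles the case $j\geqslant 2$.
\end{example}

Let $\mathbf{G}$ be an affine group scheme of finite type over $\Ff_p$. The group $\mathbf{G}(\bar{\Ff}_p)$ need not be finitely generated, but each of its elements is fixed by a power of the Frobenius map. This turns out to be enough.

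\begin{prop}\label{periodic}
In the discrete case, suppose that each element of $G$ is fixed by some positive power of $\sigma_G$. Then $H^j_{\sigma}(G,M^{\infty})\simeq H^{j-1}_{\mathrm{st}}(G,M)$ for all $M\in\Mod_G$ and $j>0$.
\end{prop}
\begin{proof}
We use the standard complex $C^*(G,-)$ of functions on the powers of $G$. For a difference module $N$, the map $\sigma$ is induced by $f\mapsto\sigma_N\circ f\circ\sigma_G$. Let $M[t]:=\bigoplus_{i\geqslant 0}t^iM$ be the sum of \emph{untwisted} copies of $M$. An $n$--cochain with values in $M[t]$ or in $M^{\infty}$ is a sequence of functions $f_i:G^n\to M$ such that, at each point of $G^n$, almost all of them vanish. Since $\sigma_G$ permutes $G^n$ with finite orbits, the map
\[(f_i)_i\longmapsto(f_i\circ\sigma_G^i)_i\]
and its inverse both preserve this condition. We get an isomorphism of complexes $C^*(G,M[t])\simeq C^*(G,M^{\infty})$, under which multiplication by $t$ corresponds to $\sigma$. The exact sequence
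\[0\ra M[t]\xrightarrow{\ 1-t\ }M[t]\ra M\ra 0\]
splits in $\Mod_G$. Hence $1-\sigma$ is injective on $H^n(G,M^{\infty})$ with cokernel $H^n(G,M)$. This cokernel equals $H^n_{\mathrm{st}}(G,M)$, because $\sigma_G$ is an automorphism. We conclude by Proposition \ref{les}.
\end{proof}

\section{Comparison with earlier approaches}\label{seccomp}

\subsection{The original proof}
Proposition \ref{les} is equivalent to \cite[Theorems 3.5 and 4.10]{CK}, and the passage from it to stable cohomology is the one used there. What we have simplified is the way of reaching it. In \cite{CK}, the functor $H^0_{\sigma}(G,-)$ is factored through the category of difference $A$--modules, and the Ext--groups of that category are computed. The functor of $G$--invariants is then shown to preserve injectives, by one argument for discrete groups and by another, using explicit injective cogenerators, for group schemes. Finally, the Grothendieck spectral sequence is formed and seen to degenerate.

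To identify the second page of that spectral sequence, one also needs to know that the derived functors of $(-)^G$ on $\Mod_G^{\sigma}$ are the ordinary cohomology groups. This point is implicit in \cite{CK}, and Lemma \ref{adj} supplies it. Our observation is that, once this lemma is available, the defining sequence \eqref{resol} replaces all the steps listed above.

\subsection{Related arguments}
Analogous exact sequences for difference sheaves were obtained, again through spectral sequences, by Cha{\l}upnik and Kowalski \cite[Theorem 3.5]{CK2} and by Toma\v{s}i\'c \cite[Section 20.1]{To}.

The tools used here are classical. The sequence \eqref{resol} appears in the proof of \cite[Proposition 2.5]{CK} as a free resolution over a ring of twisted polynomials. We use it in $\Mod_G^{\sigma}$, where its terms need not be projective. Obtaining a long exact sequence from a two-term resolution by induced modules is the familiar method behind the Wang sequence and the Mayer--Vietoris sequence of an HNN extension (see \cite{Bi}). A close relative of Proposition \ref{les} is the long exact sequence of Gothen and King for twisted quiver sheaves \cite[Theorem 4.1]{GK}, in the case of the quiver with one loop. They derive it from a dual two-term resolution and a double complex. The sequence \eqref{tel} is the algebraic form of the mapping telescope (see \cite{Mi}), and the relation between finiteness conditions and direct limits in group cohomology is explained in \cite[Chapter VIII]{Br}.

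\end{document}
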